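\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dT}{\mathrm{d}}
\newcommand{\Ye}{Y^{\mathrm{even}}}
\newcommand{\Yo}{Y^{\mathrm{odd}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

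\title[An elementary proof of non-selection in the zero-noise limit]{An Elementary Proof of Non-Selection of Lagrangian Trajectories in the Zero-Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galeati, Giovagnini and Sorella showed that vanishing fractional Brownian or stable noise need not select a trajectory of a divergence-free H\"older vector field. We give a short, self-contained proof of their theorem. Our drift is a sequence of square-wave shears, run once in order and once more in the opposite order. The displacements it produces obey an exact two-valued recursion, and the only probabilistic estimate needed is a second moment bound for a Fourier integral. The two limits are explicit, convergence to them is uniform on a set of measure arbitrarily close to one, and the same drift works for all H\"older exponents below one and all these noises.
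\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When $u$ is only H\"older continuous, the ODE $\dot x_t=u(t,x_t)$ may have many solutions with the same initial point. One may try to single out one of them by adding a small noise,
\begin{equation}\label{eq:SDE}
X^\kappa_t=x+\int_0^t u(r,X^\kappa_r)\dd r+\kappa W_t,\qquad t\in[0,1],
\end{equation}
and letting $\kappa\to0^+$. Galeati, Giovagnini and Sorella \cite{GGS} proved that on $\T^2$ this can fail for most initial points, even if $u$ is divergence-free and its H\"older exponent is close to $1$. The purpose of this paper is to give an elementary proof of their result. We consider the same noises as they do; the definitions are recalled in Section~\ref{sec:noise}.

\begin{assumption}\label{ass:noise}
The process $W$ takes values in $\R^2$ and is a fractional Brownian motion (fBm) of Hurst index $H\in(0,\infty)\setminus\N$ or an isotropic $\beta$-stable L\'evy process with $\beta\in(0,2]$.
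\end{assumption}

We read \eqref{eq:SDE} path by path: for fixed $\omega$, a \emph{solution} is any measurable path satisfying it for all $t$. Our main result applies to all solutions, so its proof needs no uniqueness theory.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there exist a divergence-free drift $u$ belonging to $C^\alpha([0,1]\times\T^2;\R^2)$ for all $\alpha\in(0,1)$, a compact set $A_\eps\subset\T^2$ with $|A_\eps|\geq1-\eps$, positive numbers $\kappa_q\to0$, and maps $\Ye,\Yo:A_\eps\to\T^2$ with
\begin{equation}\label{eq:separation}
\dT\big(\Ye(x),\Yo(x)\big)\geq\tfrac14\qquad\forall\,x\in A_\eps,
\end{equation}
such that the following holds. If $W$ satisfies Assumption~\ref{ass:noise}, then for $\P$-a.e.\ $\omega$ and for any choice of solutions $X^{\kappa_q}(x,\omega)$ to \eqref{eq:SDE},
\begin{equation}\label{eq:limits}
\lim_{q\to\infty}\,\sup_{x\in A_\eps}\dT\big(X_1^{\kappa_{2q}}(x,\omega),\Ye(x)\big)
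=\lim_{q\to\infty}\,\sup_{x\in A_\eps}\dT\big(X_1^{\kappa_{2q+1}}(x,\omega),\Yo(x)\big)=0.
\end{equation}
\end{theorem}

Set $\alpha_W:=\max\{1-\frac1{2H},0\}$ for fBm and $\alpha_W:=1-\frac\beta2$ for stable noise. For drifts in $C^\alpha$ with $\alpha>\alpha_W$ and for $\kappa>0$, equation \eqref{eq:SDE} has a unique strong solution, which can be chosen continuous in $x$ \cite{GalGer,CSZ,Priola}. The main theorem of \cite{GGS} is phrased in terms of this stochastic flow, and it is a special case of Theorem~\ref{thm:main}.

\begin{corollary}[{\cite[Theorem 1.2]{GGS}}]\label{cor:GGS}
Let $W$ satisfy Assumption~\ref{ass:noise}, $\alpha\in(\alpha_W,1)$ and $\eps\in(0,1)$. There are a divergence-free $u\in C^\alpha([0,1]\times\T^2;\R^2)$, a set $A_\eps$ with $|A_\eps|\geq1-\eps$, a sequence $\kappa_q\to0$ and $c_\eps>0$ such that the stochastic flow satisfies
\[
\P\Big(\liminf_{q\to\infty}\dT\big(X_1^{\kappa_{2q}}(x),X_1^{\kappa_{2q+1}}(x)\big)\geq c_\eps\ \text{ for a.e. }x\in A_\eps\Big)=1.
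\]
Moreover, for each $x\in A_\eps$ there are deterministic points $y\neq y'$ such that, along a deterministic subsequence, $X_1^{\kappa_{2q}}(x)\to y$ and $X_1^{\kappa_{2q+1}}(x)\to y'$ almost surely.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} gives somewhat more than Corollary~\ref{cor:GGS}.
\begin{itemize}
\item[i)] The objects $u$, $A_\eps$ and $\kappa_q$ depend neither on $\alpha$ nor on $W$. One can take $c_\eps=1/4$, every $x\in A_\eps$ is covered on a single event of full probability, and no subsequence is extracted.
\item[ii)] The limits are two explicit shear maps, see \eqref{eq:Y}. For $x\in A_\eps$ the laws of $X_1^{\kappa_{2q}}(x)$ and $X_1^{\kappa_{2q+1}}(x)$ converge to different Dirac masses, so selection also fails in law.
\item[iii)] The proof works for any c\`adl\`ag process whose two coordinates satisfy \eqref{eq:decay} below.
\end{itemize}
\end{remark}

\subsection{Main ideas of the proof}

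Take rapidly decreasing lengths $h_0=1/2\gg h_1\gg h_2\gg\dots$. The shear $v_q$ is horizontal for odd $q$ and vertical for even $q$. Outside thin layers it moves points by $\pm h_{q-1}/2$, and the sign alternates across strips of width $h_q$. The drift $u$ runs these shears in the order
\[
v_1,\ v_2,\ v_3,\ \dots\ \dots,\ v_3,\ v_2,\ v_1,
\]
with the same sign on both passes. Let $D_q$ be the total displacement that a particle receives from the two passes of $v_q$. Between these passes the particle is carried across the strips of $v_q$ by $D_{q+1}$, up to a negligible error. If it stays in its strip, the two passes add up. If it moves to an adjacent strip, they cancel. Thus
\begin{equation}\label{eq:rule}
D_{q+1}\approx0\ \Longrightarrow\ D_q=\pm h_{q-1},\qquad\qquad D_{q+1}=\pm h_q\ \Longrightarrow\ D_q=0.
\end{equation}

A noise of intensity $h_{n+1}\ll\kappa_n\ll h_n$ is too weak to disturb this rule for $q\leq n$. It does, however, spread the particle over many strips of $v_{n+1}$, so that $D_{n+1}\approx0$. By \eqref{eq:rule} the shears $v_n,v_{n-2},\dots$ act, while $v_{n-1},v_{n-3},\dots$ cancel. In particular, the macroscopic shear $v_1$ acts exactly when $n$ is odd.

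Three parts of the argument in \cite{GGS} become unnecessary.
\begin{itemize}
\item There, $u$ mixes a chessboard and then unmixes it, with additional translations inserted, and the good initial points are defined through preimages under a family of approximating flows. Here the good set is a product of two explicit Cantor sets, and no approximating flow appears.
\item The stability estimates between noisy and deterministic flows \cite[Section 5]{GGS} are replaced by the exact recursion \eqref{eq:rule}.
\item The stochastic sewing lemma \cite{Le} and the semigroup bounds used with it \cite[Section 3 and Appendix A]{GGS} are replaced by Lemma~\ref{lem:averaging}. During a shear, the transversal coordinate is a constant plus the noise. That constant only changes the phase of each Fourier mode, so it can be discarded without any conditioning.
\end{itemize}

\subsection{Relations with the existing literature}

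The study of zero-noise limits for non-Lipschitz ODEs goes back to Bafico and Baldi \cite{BB} in dimension one. Colombo, Crippa and Sorella \cite{CCS} proved that vanishing diffusivity need not select a solution of the transport equation with a H\"older divergence-free field, and the construction of \cite{GGS} refines theirs. We keep the general framework of these two papers: alternating, mostly piecewise constant shears at superexponentially separated scales, accumulating at $t=1/2$, with a noise intensity placed between two consecutive scales so that the outcome depends on a parity.

Shears that cancel one another were used by Huysmans and Titi \cite[Section 5]{HT}. They obtain a bounded field whose overall effect on a passive scalar alternates between the identity and a large shear as the diffusivity decreases. The cancellation in \eqref{eq:rule} is of the same kind, and we do not claim that idea as new. The arrangement used here, with each shear run only twice, gives H\"older regularity and allows individual noisy trajectories to be computed.

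Lemma~\ref{lem:averaging} is a simple instance of averaging through the Fourier transform of the occupation measure, as developed by Catellier and Gubinelli \cite{CG}. The second moment computation in its proof is classical in the theory of local times \cite{Berman}.

For fBm with $H\in(1/2,1)$ and $0\leq\alpha<\alpha_W$, pathwise uniqueness can already fail at fixed $\kappa$, as shown by Hess-Childs and Rowan \cite{HR}. For selection by a different criterion, the Markov property, see Pitcho \cite{Pitcho}. The paper \cite{GGS} also contains further results, on density, on fractional advection-diffusion equations and on autonomous fields in dimension three, which we do not revisit.

\subsection{Structure of the paper}

Section~\ref{sec:noise} verifies the one property of the noise that we need, and Section~\ref{sec:estimate} derives the averaging estimate from it. Section~\ref{sec:field} defines $u$, $A_\eps$ and the two limits. Section~\ref{sec:pathwise} proves the recursion \eqref{eq:rule}, and Section~\ref{sec:proof} concludes.

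\subsection{Notation}

\begin{itemize}
\item We write $\T^2=\R^2/\Z^2$, with distance $\dT$ and Lebesgue measure $|\cdot|$. Functions on $\T^2$ are regarded as periodic functions on $\R^2$, and solutions of \eqref{eq:SDE} are lifted to $\R^2$.
\item We set $e_q:=(1,0)$ for odd $q$ and $e_q:=(0,1)$ for even $q$, and $x^{(q)}:=x\cdot e_q$. Thus $x^{(q+1)}$ is the coordinate transversal to $e_q$.
\item $\|\cdot\|_\infty$ is the supremum norm and $\Lip(\cdot)$ is the Lipschitz constant. Constants implicit in $\lesssim$ may depend on $\eps$, $\alpha$ and the law of $W$, but on nothing else.
\end{itemize}

\section{The stochastic processes}\label{sec:noise}

For $H\in(0,1)$, a real fBm $B^H$ is a continuous centered Gaussian process with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Larger indices are defined by $B^{H+1}_t:=\int_0^tB^H_r\dd r$, and an $\R^2$-valued fBm has two independent such coordinates. An isotropic $\beta$-stable process is a c\`adl\`ag L\'evy process with $\E e^{i\zeta\cdot(W_t-W_s)}=e^{-c|t-s||\zeta|^\beta}$ for all $\zeta\in\R^2$, where $c>0$. In both cases the paths are c\`adl\`ag, hence bounded on $[0,1]$.

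\begin{lemma}\label{lem:decay}
Let $W$ satisfy Assumption~\ref{ass:noise}. There is $\rho>0$ such that each coordinate $B$ of $W$ satisfies
\begin{equation}\label{eq:decay}
\int_0^1\!\!\int_0^1\big|\E e^{i\xi(B_t-B_s)}\big|\dd s\dd t\lesssim|\xi|^{-\rho}\qquad\forall\,\xi\in\R\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
In the stable case the left-hand side is at most $2\int_0^\infty e^{-cr|\xi|^\beta}\dd r$, so $\rho=\beta$ works. For fBm we claim that, for some $c_H>0$ and all $0\leq s\leq t$,
\[
\E[B^H_sB^H_t]\geq c_Hs^{2H},\qquad \E|B^H_t-B^H_s|^2\geq c_H(t-s)^{2H}.
\]
For $H<1$ this holds with $c_H=1/2$. The two corresponding expectations for $B^{H+1}$ are the integrals of $\E[B^H_rB^H_{r'}]\geq c_H\min\{r,r'\}^{2H}$ over $[0,s]\times[0,t]$ and over $[s,t]^2$. They are therefore bounded below by positive multiples of $s^{2H+2}$ and $(t-s)^{2H+2}$, and the claim follows by induction. Since the increments are Gaussian, the left-hand side of \eqref{eq:decay} is at most $2\int_0^\infty e^{-c_H\xi^2r^{2H}/2}\dd r$, so $\rho=1/H$ works.
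\end{proof}

\section{A stochastic estimate for oscillatory integrals}\label{sec:estimate}

\begin{lemma}\label{lem:averaging}
Let $B$ and $\rho$ be as in Lemma~\ref{lem:decay}. Let $f:\R\to\R$ be Lipschitz with $f(y+1)=-f(y)$, and let $\eta:[0,1]\to\R$ be continuous. Then for all $\lambda>0$,
\[
\E\,\sup_{z\in\R}\Big|\int_0^1\eta(t)f(z+\lambda B_t)\dd t\Big|\lesssim\|\eta\|_\infty\Lip(f)\,\lambda^{-\rho/2}.
\]
\end{lemma}

\begin{proof}
The function $f$ is $2$-periodic with mean zero, so $f(y)=\sum_{k\neq0}c_ke^{i\pi ky}$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{k\neq0}|c_k|\leq\Big(\sum_{k\neq0}\frac1{\pi^2k^2}\Big)^{1/2}\Big(\sum_{k\neq0}\pi^2k^2|c_k|^2\Big)^{1/2}\leq\Lip(f).
\]
Set $I(\xi):=\int_0^1\eta(t)e^{i\xi B_t}\dd t$. The integral in the statement equals $\sum_{k\neq0}c_ke^{i\pi kz}I(\pi k\lambda)$, so its modulus is at most $\sum_{k\neq0}|c_k||I(\pi k\lambda)|$ for every $z$. By \eqref{eq:decay},
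\[
\E|I(\xi)|^2=\int_0^1\!\!\int_0^1\eta(s)\eta(t)\,\E e^{i\xi(B_t-B_s)}\dd s\dd t\lesssim\|\eta\|_\infty^2|\xi|^{-\rho}.
\]
Hence $\E|I(\pi k\lambda)|\lesssim\|\eta\|_\infty\lambda^{-\rho/2}$ uniformly in $k\neq0$, and it remains to sum over $k$.
\end{proof}

\section{The vector field \texorpdfstring{$u$}{u}}\label{sec:field}

\subsection{Choice of parameters}

Fix $\eps\in(0,1)$ and an integer power $b$ of $1/2$ with $b\leq\eps/8$. For $q\geq0$ set
\[
h_q:=\tfrac12b^{q^3},\qquad\theta_q:=b^q,\qquad\kappa_q:=\theta_q^2h_q.
\]
Here $h_q$ is the width of the strips of the $q$-th shear, and $\theta_q$ is the relative size of its transition layers. Since $b$ is a power of $1/2$ and $h_{q+1}/h_q\leq b^{q+1}\leq\theta_q/8$, we have
\begin{equation}\label{eq:scales}
\frac1{2h_q}\in\Z,\qquad\frac{h_p}{h_q}\in4\Z\ \text{ for }p<q,\qquad\sum_{p>q}h_p\leq2h_{q+1}\leq\tfrac14\theta_qh_q.
\end{equation}

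\subsection{Construction of the velocity field}

Let $\sigma(y):=(-1)^{\lfloor y\rfloor}$ be the square wave. For $q\geq1$ define
\[
\sigma_q(y):=\sigma(y)\min\Big\{1,\frac{\dist(y,\Z)}{\theta_q}\Big\},\qquad
v_q(x):=\frac{h_{q-1}}2\,\sigma_q\Big(\frac{x^{(q+1)}}{h_q}\Big)\,e_q.
\]
Then $|\sigma_q|\leq1$, $\Lip(\sigma_q)=\theta_q^{-1}$ and $\sigma_q(y+1)=-\sigma_q(y)$. By \eqref{eq:scales}, $v_q$ is $\Z^2$-periodic.

Let $t_q:=\frac12-2^{-q}$, $J_q^-:=[t_q,t_{q+1}]$ and $J_q^+:=[1-t_{q+1},1-t_q]$. These intervals follow one another in the order $J_1^-,J_2^-,\dots,J_2^+,J_1^+$ and cover $[0,1]\setminus\{1/2\}$. Let $\eta_q^\pm$ be the symmetric tent function supported on $J_q^\pm$ with integral $1$, so that $\|\eta_q^\pm\|_\infty=2^{q+2}$ and $\Lip(\eta_q^\pm)=4^{q+2}$. The drift is
\begin{equation}\label{eq:u}
u(t,x):=\sum_{q\geq1}\big(\eta_q^-(t)+\eta_q^+(t)\big)\,v_q(x).
\end{equation}

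\begin{lemma}\label{lem:holder}
The field $u$ is divergence-free and belongs to $C^\alpha([0,1]\times\T^2;\R^2)$ for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
Let $u_q$ be the $q$-th term of \eqref{eq:u} and $K_q:=4^q\theta_q^{-1}h_{q-1}$. Then $\|u_q\|_\infty\lesssim K_q$, and the Lipschitz constant of $u_q$ in $(t,x)$ is $\lesssim K_q/h_q$. By interpolation,
\[
\|u_q\|_{C^\alpha}\lesssim K_qh_q^{-\alpha}\lesssim(4/b)^q\,b^{(q-1)^3-\alpha q^3},
\]
which is summable because $\alpha<1$. Each $u_q$ is a shear, so the sum is divergence-free in the sense of distributions.
\end{proof}

\subsection{The initial points and their limits}

We discard the points that are close to the edge of a strip:
\[
A_\eps:=\big\{x\in\T^2:\ \dist(x^{(q+1)},h_q\Z)\geq2\theta_qh_q\ \text{ for all }q\geq1\big\}.
\]
This set is compact. The $q$-th condition fails on a set of measure $4\theta_q$, so $|\T^2\setminus A_\eps|\leq4b/(1-b)\leq\eps$.

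Let $s_q(x):=\sigma(x^{(q+1)}/h_q)\in\{-1,1\}$. For $x\in A_\eps$, $q\geq1$, $m\in\Z$ and $y\in\R$ we have
\begin{equation}\label{eq:sign}
|y-x^{(q+1)}-mh_q|\leq\theta_qh_q\quad\Longrightarrow\quad\sigma_q(y/h_q)=(-1)^ms_q(x).
\end{equation}
Indeed, $y/h_q-m$ then lies between the same two consecutive integers as $x^{(q+1)}/h_q$, at distance at least $\theta_q$ from both.

Finally, define
\begin{equation}\label{eq:Y}
\Ye(x):=x+\sum_{q\geq2\text{ even}}s_q(x)h_{q-1}e_q,\qquad
\Yo(x):=x+\sum_{q\geq1\text{ odd}}s_q(x)h_{q-1}e_q.
\end{equation}
The first coordinate of $\Yo(x)-\Ye(x)$ differs from $s_1(x)h_0=\pm\frac12$ by at most $\sum_{p>0}h_p\leq\frac18$. This proves \eqref{eq:separation}.

\section{Pathwise analysis of the trajectories}\label{sec:pathwise}

This section is deterministic. Let $w:[0,1]\to\R^2$ be bounded and measurable, and let $X$ be any solution of
\[
X_t=x+\int_0^tu(r,X_r)\dd r+w_t,\qquad t\in[0,1].
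\]
During $J_q^\pm$ the drift moves the particle by $d_q^\pm e_q$, where
\begin{equation}\label{eq:d}
d_q^\pm:=\frac{h_{q-1}}2\int_{J_q^\pm}\eta_q^\pm(t)\,\sigma_q\Big(\frac{X_t^{(q+1)}}{h_q}\Big)\dd t.
\end{equation}
Set $D_q:=d_q^-+d_q^+$. Then
\begin{equation}\label{eq:endpoint}
|D_q|\leq h_{q-1},\qquad X_1=x+\sum_{q\geq1}D_qe_q+w_1.
\end{equation}
The coordinate $X^{(q+1)}$ is moved only by $w$ and by the shears $v_p$ with $p-q$ odd. Adding up the passes that precede time $t$, we find
\begin{equation}\label{eq:transversal}
X_t^{(q+1)}=x^{(q+1)}+P_q+w_t^{(q+1)}+
\begin{cases}
0&\text{if }t\in J_q^-,\\
D_{q+1}+R_q&\text{if }t\in J_q^+,
\end{cases}
\end{equation}
where
\[
P_q:=\sum_{\substack{1\leq p<q\\p-q\text{ odd}}}d_p^-,\qquad R_q:=D_{q+3}+D_{q+5}+\cdots.
\]
By \eqref{eq:endpoint} and \eqref{eq:scales}, $|R_q|\leq\frac14\theta_qh_q$.

\begin{proposition}\label{prop:pathwise}
Let $x\in A_\eps$ and $n\geq1$, and suppose that
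\begin{equation}\label{eq:hyp}
\|w\|_\infty\leq\tfrac14\theta_nh_n,\qquad|D_{n+1}|\leq\tfrac12\theta_nh_n.
\end{equation}
Then, for $1\leq q\leq n$,
\begin{equation}\label{eq:pattern}
D_q=\begin{cases}s_q(x)h_{q-1}&\text{if $n-q$ is even},\\0&\text{if $n-q$ is odd}.\end{cases}
\end{equation}
Consequently $|X_1-Y(x)|\leq3h_n$, where $Y=\Ye$ if $n$ is even and $Y=\Yo$ if $n$ is odd.
\end{proposition}

\begin{proof}
Since $\theta_qh_q$ is decreasing, $\|w\|_\infty\leq\frac14\theta_qh_q$ for every $q\leq n$.

\smallskip
\textbf{Step 1: the first passes.} We show by induction on $q=1,\dots,n$ that
\begin{equation}\label{eq:first}
P_q\in2h_q\Z,\qquad d_q^-=\tfrac12s_q(x)h_{q-1}.
\end{equation}
By the inductive hypothesis, $P_q$ is a (possibly empty) sum of terms $\pm h_{p-1}/2$ with $p<q$. Each of them lies in $2h_q\Z$ by \eqref{eq:scales}. Thus \eqref{eq:transversal} and \eqref{eq:sign}, with the even integer $P_q/h_q$ as $m$, give $\sigma_q(X_t^{(q+1)}/h_q)=s_q(x)$ for all $t\in J_q^-$. Inserting this in \eqref{eq:d} proves \eqref{eq:first}.

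\smallskip
\textbf{Step 2: the second passes.} Let $1\leq q\leq n$, and suppose that $|D_{q+1}-kh_q|\leq\frac12\theta_qh_q$ for some $k\in\Z$. For $t\in J_q^+$, \eqref{eq:transversal} gives
\[
\big|X_t^{(q+1)}-x^{(q+1)}-P_q-kh_q\big|\leq\big(\tfrac14+\tfrac12+\tfrac14\big)\theta_qh_q=\theta_qh_q.
\]
As $P_q/h_q$ is even, \eqref{eq:sign} and \eqref{eq:d} yield $d_q^+=\frac12(-1)^ks_q(x)h_{q-1}$. Together with \eqref{eq:first}, this shows that
\[
D_q=s_q(x)h_{q-1}\ \text{ if $k$ is even},\qquad D_q=0\ \text{ if $k$ is odd}.
\]
By \eqref{eq:hyp}, this applies at $q=n$ with $k=0$, and gives $D_n=s_n(x)h_{n-1}$. It therefore applies at $q=n-1$ with $k=\pm1$, and gives $D_{n-1}=0$. It then applies at $q=n-2$ with $k=0$, and so on down to $q=1$. This proves \eqref{eq:pattern}.

\smallskip
\textbf{Step 3: the endpoint.} By \eqref{eq:pattern}, the series for $X_1$ in \eqref{eq:endpoint} and for $Y(x)$ in \eqref{eq:Y} have the same terms of index $q\leq n$. Their terms of index $q>n$ differ by at most $2h_{q-1}$. Hence $|X_1-Y(x)|\leq2\sum_{p\geq n}h_p+\|w\|_\infty\leq3h_n$, by \eqref{eq:scales} and \eqref{eq:hyp}.
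\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All the claims except \eqref{eq:limits} were proved in Section~\ref{sec:field}. By Proposition~\ref{prop:pathwise}, it suffices to show that almost surely, for all large $n$, condition \eqref{eq:hyp} holds with $w=\kappa_nW$ for every $x$ and every solution $X$.

Let $\lambda_n:=\kappa_n/h_{n+1}=b^{-3n^2-n-1}$ and
\[
M_n^\pm:=\sup_{z\in\R}\Big|\int_0^1\eta_{n+1}^\pm(t)\,\sigma_{n+1}\big(z+\lambda_nW_t^{(n+2)}\big)\dd t\Big|.
\]
These random variables depend only on $W$. By \eqref{eq:transversal} with $q=n+1$, the quantity $X_t^{(n+2)}-\kappa_nW_t^{(n+2)}$ is constant in $t$ on each of the two intervals $J_{n+1}^\pm$. Hence \eqref{eq:d} gives, for every $x$ and every solution,
\begin{equation}\label{eq:DM}
|D_{n+1}|\leq\tfrac12h_n\,(M_n^-+M_n^+).
\end{equation}
By Lemma~\ref{lem:averaging},
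\[
\E\sum_{n\geq1}\frac{M_n^-+M_n^+}{\theta_n}
\lesssim\sum_{n\geq1}\frac{2^n\lambda_n^{-\rho/2}}{\theta_n\theta_{n+1}}
\lesssim\sum_{n\geq1}\Big(\frac2{b^2}\Big)^nb^{3\rho n^2/2}<\infty.
\]
Thus $(M_n^-+M_n^+)/\theta_n\to0$ almost surely. Also $\theta_n\|W\|_\infty\to0$, because the paths of $W$ are bounded. So for $\P$-a.e.\ $\omega$ there is $n_0(\omega)$ such that
\[
\theta_n\|W\|_\infty\leq\tfrac14,\qquad M_n^-+M_n^+\leq\theta_n\qquad\forall\,n\geq n_0(\omega).
\]
Since $\kappa_n=\theta_n^2h_n$, the first inequality is the first condition in \eqref{eq:hyp}. The second inequality and \eqref{eq:DM} give the second condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GGS}]
Take $u$, $A_\eps$ and $\kappa_q$ from Theorem~\ref{thm:main}. Almost surely, the flows $X^{\kappa_q}(x)$ solve \eqref{eq:SDE} for all $q$ and all rational $x$. They are continuous in $x$ and $u$ is bounded and continuous, so by dominated convergence they solve \eqref{eq:SDE} for all $x$ on a single event of full probability. Both assertions now follow from \eqref{eq:separation} and \eqref{eq:limits}, along the whole sequence, with $c_\eps=1/4$, $y=\Ye(x)$ and $y'=\Yo(x)$.
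\end{proof}

\end{document}
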